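# Quantum Maps with Exactly Preserved, Tunable Ruelle–Pollicott Resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct nonlinear chaotic quantum maps whose Ruelle–Pollicott resonances are tunable, known in closed form, and equal to the classical ones at every value of Planck's constant. The construction works for any number of interacting degrees of freedom. On the two-torus it gives an exact identity between squared traces of finite unitary matrices and traces of the Frobenius–Perron operator. As an application we prove that the averaged Husimi overlaps of eigenstates form a sum of Lorentzians at the resonances, and we find the weight of each. For boundary conditions of long period the proof reaches times far beyond the Ehrenfest time.

## I. INTRODUCTION

How much of the relaxation of a chaotic system survives quantization is an old question. Under an area-preserving map $F$, densities evolve with the Frobenius–Perron operator $PX=X\circ F^{-1}$. The decay of correlations is fixed by the Ruelle–Pollicott resonances [1,2], which are the nonzero poles of

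$$\sum_{n\ge0}\zeta^{-n-1}\langle Y,P^nX\rangle \tag{1}$$

for regular observables $X,Y$. We take these to be trigonometric polynomials. In quantum maps the resonances are normally seen only approximately. They emerge after coarse graining, with the semiclassical limit taken first [3,4], or in numerical data over a limited window of time [5].

Ostruszka, Manderfeld, Życzkowski and Haake [6] designed and quantized coupled baker maps with one controllable real resonance. Following Ref. [7], they argued that the overlaps of Husimi eigenfunctions, averaged at a given difference of eigenphases, form a sum of Lorentzians located at the resonances. This is akin to the Feingold–Peres rule for matrix elements [8]. Their argument replaces the quantum return probability by its classical limit up to a cutoff time and assumes a flat density of eigenphase differences. It was tested numerically.

On the classical side much more is now known. Slipantschuk, Bandtlow and Just found analytic Anosov maps, built from Blaschke factors, whose entire resonance spectrum is explicit [9,11]. The two-parameter family used below was proposed in Ref. [9] and solved by Pollicott and Sewell [10]. On the quantum side, exact decay laws are known for linear cat maps [12,13], which have no nontrivial resonances, and for special circuits such as the dual-unitary ones [14]. We know of no nonlinear quantized Anosov map whose resonances have been computed at finite Planck constant.

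We show that the Blaschke maps have a quantization that leaves every resonance unchanged, and we use it to prove and sharpen the overlap formula of Ref. [6]. The classical maps are recalled in Sec. II. In Sec. III we construct the quantum propagators, find their resonances and derive an exact trace identity. The Husimi overlaps are treated in Sec. IV and many degrees of freedom in Sec. V. Three technical steps are left to the appendices.

## II. BLASCHKE MAPS ON THE TORUS

Write a point of the unit torus as $\xi=(x,p)$, with $z=e^{2\pi ix}$ and $w=e^{2\pi ip}$. For $|\lambda|<1$ the Blaschke factor $b_\lambda(z)=(z+\lambda)/(1+\bar\lambda z)$ maps the unit circle onto itself. Its angular derivative is positive and at most $\gamma_\lambda=(1+|\lambda|)/(1-|\lambda|)$. Given two points $\lambda,\mu$ of the unit disc, let $F=F_{\lambda,\mu}$ be the composition of two shears,

$$w'=w\,b_\lambda(z),\qquad z'=z\,b_\mu(w'). \tag{2}$$

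Its Jacobian matrix is

$$dF=\begin{pmatrix}1+ss'&s'\\ s&1\end{pmatrix},\qquad 0<s\le\gamma_\lambda,\quad 0<s'\le\gamma_\mu . \tag{3}$$

All entries are positive and the determinant is one, so $F$ is an area-preserving Anosov map. For $\lambda=\mu=0$ it is Arnold's cat map. We fix a number $\Gamma>1$ with $\Gamma+\Gamma^{-1}>2+\gamma_\lambda\gamma_\mu$, so that $\|dF^n\|\le C\Gamma^n$.

### A. Resonances

The resonances can be read off a triangular matrix [9,10]. We arrange the argument so that it will survive quantization.

Let $e_k=z^mw^l$ for $k=(m,l)\in\mathbb Z^2$. Write $\lambda^{[l]}=\lambda^l$ for $l\ge0$ and $\lambda^{[l]}=\bar\lambda^{|l|}$ for $l<0$. The evolution of observables, $\alpha X=X\circ F$, is the adjoint of $P$. It factorizes as $\alpha=\sigma\sigma'$, with

$$\sigma e_{m,l}=\sum_r\beta_{l,r}(\lambda)\,e_{m+r,l},\qquad \sigma' e_{m,l}=\sum_r\beta_{m,r}(\mu)\,e_{m,l+r}. \tag{4}$$

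Here $\beta_{l,r}(\lambda)$ are the Fourier coefficients of $b_\lambda^{\,l}$. For $l>0$ this function is holomorphic in the disc, and changing the sign of $l$ conjugates it on the circle. Hence

$$\beta_{l,0}(\lambda)=\lambda^{[l]},\qquad \beta_{l,r}(\lambda)=0\ \text{ for } r\ne0 \text{ unless } rl>0. \tag{5}$$

Call the steps $(m,l)\to(m+r,l)$ with $rl>0$ and $(m,l)\to(m,l+r)$ with $rm>0$ *moves*. Write $k\preceq k'$ if a possibly empty sequence of moves leads from $k$ to $k'$. Every move raises the product $ml$ by at least $|r|$. Thus $\preceq$ is a partial order, and the set $I$ of modes lying between two given modes is finite.

By (4) and (5), $\langle e_{k'},\alpha^ne_k\rangle$ vanishes unless $k\preceq k'$. When modes are ordered by $ml$, every finite truncation of $\alpha$ is therefore triangular, with diagonal entries

$$\Lambda_k=\mu^{[m]}\lambda^{[l]}. \tag{6}$$

Moreover $\langle e_{k'},\alpha^ne_k\rangle$ is exactly a matrix element of the $n$th power of the truncation to $I$. Its generating function (1) is rational, with poles only at points of the form (6). Each nonzero $\Lambda_k$ does occur as a pole, because

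$$\langle e_k,\alpha^ne_k\rangle=\Lambda_k^n\qquad(n\ge0). \tag{7}$$

Since $\Lambda_{-k}=\bar\Lambda_k$, the operators $P$ and $\alpha$ have the same resonances. Note that we have used only (4) and (5).

### B. Periodic orbits and traces

For a smooth function $f$ and $n\ge1$,

$$\sum_{F^n\xi=\xi}\frac{f(\xi)}{|\det(1-dF^n(\xi))|}=\sum_{k}\langle e_k,f\,\alpha^ne_k\rangle . \tag{8}$$

Indeed, $\det(1-dF^n)=2-\operatorname{tr}dF^n$ is negative everywhere by (3). So $\xi\mapsto F^n\xi-\xi$ is a finite covering of the torus, and it pushes $f\,d\xi$ forward to a smooth density. The left side of (8) is the value of this density at the origin, and the right side is the sum of its Fourier coefficients.

For $f=1$ the left side is the usual trace of $P^n$, and (7) gives

$$\operatorname{tr}P^n=L(\lambda^n)L(\mu^n),\qquad L(\zeta)=\sum_{l\in\mathbb Z}\zeta^{[l]}=\frac{1-|\zeta|^2}{|1-\zeta|^2}. \tag{9}$$

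As a function of the phase of $\zeta$, $L$ is a periodic Lorentzian.

## III. QUANTUM PROPAGATOR

Let $[\hat x,\hat p]=ih/2\pi$ with $h>0$. From now on $e_k=e^{2\pi i(m\hat x+l\hat p)}$ is a Weyl operator on $L^2(\mathbb R)$. The operators $Z=e_{1,0}$ and $W=e_{0,1}$ obey $WZ=qZW$, where $q^a$ stands for $e^{2\pi iha}$.

Observables are series in the $e_k$ with rapidly decreasing coefficients, as in Refs. [12,13]. The coefficient of $e_0$ in $X$ is its normalized trace $\tau(X)$. The $e_k$ are orthonormal for $\langle Y,X\rangle=\tau(Y^\dagger X)$.

The usual quantization of the first shear is multiplication by a phase $u(x)$ with $h\,(\ln u)'=\ln b_\lambda$. We replace this differential equation by its symmetric difference version, and set

$$u_\lambda(y+\tfrac h2)=b_\lambda(e^{2\pi iy})\,u_\lambda(y-\tfrac h2),\qquad U=\bar u_\mu(\hat p)\,u_\lambda(\hat x). \tag{10}$$

A unimodular solution is obtained by choosing $u_\lambda$ on $[0,h)$ and continuing it by (10). Two solutions differ by an $h$-periodic factor, which commutes with all observables. Difference equations of this type define the quantum dilogarithm [15].

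The Heisenberg evolution is $\alpha X=U^\dagger XU=\sigma\sigma'X$, where $\sigma$ and $\sigma'$ are the conjugations by the two kicks. From $e_{m,l}=e^{i\pi l\hat p}Z^me^{i\pi l\hat p}$ we get

$$\sigma e_{m,l}=e^{i\pi l\hat p}\,Z^mB_l(Z)\,e^{i\pi l\hat p},\qquad B_l(e^{2\pi ix})=\frac{u_\lambda(x+lh/2)}{u_\lambda(x-lh/2)} .$$

The quotient telescopes. For $l\ge0$,

$$B_l(z)=\prod_{s=1}^{l}b_\lambda\big(q^{\,s-(l+1)/2}z\big), \tag{11}$$

and $B_{-l}=\bar B_l$ on the circle. The same computation applies to $\sigma'$. Thus (4) holds again, with $\beta_{l,r}$ now the Fourier coefficients of $B_l$.

Derivatives of $B_l$ grow polynomially in $l$, so $\alpha$ and its inverse map observables to observables. They preserve $\tau$ and are therefore unitary. For fixed $l$ we have $B_l=b_\lambda^{\,l}+O(h^2)$, so $U$ is a quantization of $F$. The Heisenberg equations for $Z_t=\alpha^tZ$ and $W_t=\alpha^tW$ are

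$$W_{t+1}=W_t\,b_\lambda(q^{-1/2}Z_t),\qquad Z_{t+1}=Z_t\,b_\mu(q^{1/2}W_{t+1}). \tag{12}$$

The decisive point is that (11) is still holomorphic in the disc and still equals $\lambda^l$ at the origin. Hence (5) is unchanged, and the argument of Sec. II A proves the following.

**Result 1.** *For every $h>0$, the quantum correlation functions of trigonometric polynomials have rational generating functions (1). Taken together, their nonzero poles are exactly the classical resonances (6). The truncation of $\alpha$ to any finite set of modes has the eigenvalues $\Lambda_k$ of these modes, and (7) holds at all times.*

No noise and no limit are involved. The correlation functions themselves do depend on $h$. For instance, $\langle e_{1,2},\alpha e_{0,2}\rangle=2\lambda(1-|\lambda|^2)\cos\pi h$.

### A. Boundary conditions on the torus

Now let $h=1/N$ with $N$ a positive integer. The operators $\mathsf z=(-Z)^N$ and $\mathsf w=(-W)^N$ commute with all observables. Their joint eigenvalue $\kappa$, a point of another two-torus, specifies the Bloch boundary conditions. For each $\kappa$ there is, up to equivalence, one irreducible representation $\pi_\kappa$, acting on an $N$-dimensional space $\mathcal H_\kappa$ [16,17].

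The identity $\prod_{s=1}^N(a-q^sy)=a^N-y^N$ turns (11) into $B_N(z)=b_{\lambda^N}(z^N)$. Consequently $\sigma\mathsf w=\mathsf w\,b_{\lambda^N}(\mathsf z)$ and $\sigma'\mathsf z=\mathsf z\,b_{\mu^N}(\mathsf w)$. On functions of the boundary conditions, therefore,

$$\alpha\varphi=\varphi\circ G,\qquad G=F_{\lambda^N,\mu^N}. \tag{13}$$

The boundary conditions thus move under a classical map of the same family. This is an instance of the quantum Frobenius map of cluster theory [18], and the intertwiners that we now use are analogous to those of Ref. [19].

By (13), $\pi_\kappa\circ\alpha$ is equivalent to $\pi_{G\kappa}$. So there is a unitary $U_\kappa:\mathcal H_\kappa\to\mathcal H_{G\kappa}$, unique up to a phase, with

$$U_\kappa^\dagger\,\pi_{G\kappa}(X)\,U_\kappa=\pi_\kappa(\alpha X). \tag{14}$$

Whenever $G^T\kappa=\kappa$, these operators combine into a Floquet operator $\hat U$ on $\bigoplus_{t=0}^{T-1}\mathcal H_{G^t\kappa}$. Its dimension is $D=NT$, it shifts the summands cyclically, and it obeys (12) exactly. We denote by $M_\kappa$ the $N\times N$ block of $\hat U^T$ on $\mathcal H_\kappa$.

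The map $G$ has a single fixed point, given by $b_{\lambda^N}(\mathsf z)=b_{\mu^N}(\mathsf w)=1$. There $T=1$, and $\hat U$ is an ordinary $N\times N$ quantum map.

### B. Comparison of classical and quantum traces

The normalized trace $E(X)(\kappa)=N^{-1}\operatorname{tr}\pi_\kappa(X)$ keeps those modes of $X$ that lie in $N\mathbb Z^2$. It satisfies $\int E(X)\,d\kappa=\tau(X)$ and $E(\alpha X)=E(X)\circ G$. The autocorrelation function at a given boundary condition is

$$f_{k,n}=E\big(e_k^\dagger\,\alpha^ne_k\big),\qquad |f_{k,n}|\le1,\qquad \int f_{k,n}\,d\kappa=\Lambda_k^n. \tag{15}$$

We give each solution of $G^T\kappa=\kappa$ the weight familiar from the Hannay–Ozorio de Almeida sum rule [20],

$$A_\kappa=|\det(1-dG^T(\kappa))|^{-1}.$$

Let $c_j=\mathsf z^{j_1}\mathsf w^{j_2}=\pm e_{Nj}$ be the Fourier modes in $\kappa$. By Sec. II A applied to $G$, the element $\langle c_{j'},\alpha^sc_j\rangle$ vanishes unless $j\preceq j'$, and it equals $\Lambda_{Nj}^s$ for $j'=j$. For fixed $n$, the operator $\mathcal W_k\varphi=f_{k,n}\cdot(\varphi\circ G^n)$ has matrix elements

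$$\langle c_{j'},\mathcal W_kc_j\rangle=\langle e_kc_{j'},\alpha^n(e_kc_j)\rangle . \tag{16}$$

These have modulus at most one, vanish unless $Nj+k\preceq Nj'+k$, and equal $\Lambda_{Nj+k}^n$ on the diagonal.

Formula (8), applied to $G$, gives for $0\le n\le T$

$$\sum_{G^T\kappa=\kappa}A_\kappa f_{k,n}(\kappa)=\sum_{j,j'}\langle c_j,\mathcal W_kc_{j'}\rangle\langle c_{j'},\alpha^{T-n}c_j\rangle .$$

In Appendix A we show that only $j'=j$ contributes if $|k|_\infty<N$. This proves the first of the two identities below.

**Result 2.** *For all $N,T\ge1$, $0\le n\le T$ and $|k|_\infty<N$,*

$$\sum_{G^T\kappa=\kappa}A_\kappa f_{k,n}(\kappa)=\sum_{j\in\mathbb Z^2}\Lambda_{Nj}^{\,T-n}\Lambda_{Nj+k}^{\,n}. \tag{17}$$

*Moreover,*

$$\sum_{G^T\kappa=\kappa}A_\kappa\,|\operatorname{tr}M_\kappa|^2=\operatorname{tr}P^T . \tag{18}$$

To obtain (18), note that the $N^2$ matrices $\pi_\kappa(e_k)/\sqrt N$ with $0\le m,l<N$ form an orthonormal basis. Hence the sum of $f_{k,T}(\kappa)$ over these $k$ is the trace of the map $X\mapsto M_\kappa^\dagger XM_\kappa$, which is $|\operatorname{tr}M_\kappa|^2$. The sum of (17) over the same $k$, at $n=T$, is $\sum_{k\in\mathbb Z^2}\Lambda_k^T$.

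The right side of (18) is the diagonal approximation to the squared trace of a quantization of $F^T$. After the sum over boundary conditions it is exact, for every $N$ and $T$. For $T=1$ there is only one term, and (9) gives

$$|\operatorname{tr}\hat U|^2=\frac{L(\lambda)L(\mu)}{L(\lambda^N)L(\mu^N)}. \tag{19}$$

This special case is closely related to the summation formulas for cyclic dilogarithms in Ref. [21].

## IV. AVERAGED HUSIMI OVERLAPS

We now turn to eigenstates. Let $\Pi_\xi$ be the sum of the projectors onto the coherent states at the points $\xi+\mathbb Z^2$. Its Weyl symbol is a periodized Gaussian, so

$$\Pi_\xi=\frac1N\sum_k\sqrt{g_k}\,e^{-2\pi ik\cdot\xi}e_k,\qquad g_k=e^{-\pi|k|^2/N}. \tag{20}$$

On $\mathcal H_\kappa$ it acts as $|\xi,\kappa\rangle\langle\xi,\kappa|$, where $|\xi,\kappa\rangle$ is the coherent state of the torus [16].

Let $\hat U\phi_a=e^{-i\theta_a}\phi_a$ with orthonormal $\phi_a$, and put $\omega_{ab}=\theta_a-\theta_b$. As in Ref. [6], we use the skew Husimi functions with their mean removed,

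$$Q_{ab}(\xi)=\langle\phi_b|\Pi_\xi|\phi_a\rangle-\delta_{ab}/N .$$

For $T=1$ and $a\ne b$, the squared norm $\|Q_{ab}\|^2=\int|Q_{ab}|^2d\xi$ is the overlap of the Husimi functions of $\phi_a$ and $\phi_b$. For $T>1$ the operator $\Pi_\xi$ has rank $T$, and we take this squared norm as the definition of the overlap.

Parseval's identity gives $\|Q_{ab}\|^2=N^{-2}\sum_{k\ne0}g_k|\langle\phi_b|e_k|\phi_a\rangle|^2$. Therefore, for $n\ge0$,

$$R_n\equiv\frac{N^2}{D}\sum_{a,b}\|Q_{ab}\|^2e^{-in\omega_{ab}}=\frac1T\sum_{t=0}^{T-1}\rho_n(G^t\kappa),\qquad \rho_n=\sum_{k\ne0}g_kf_{k,n}. \tag{21}$$

The left side is real and even in $n$. The quantity $1+\rho_n(\kappa)$ is the integrated return probability

$$N\int|\langle\xi,G^n\kappa|U_{G^{n-1}\kappa}\cdots U_\kappa|\xi,\kappa\rangle|^2d\xi ,$$

so it lies between $0$ and $\sum_kg_k=O(N)$. By (15), the mean of $\rho_n$ over all boundary conditions is, at every time,

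$$\bar R_n=\sum_{k\ne0}g_k\Lambda_k^{|n|}. \tag{22}$$

To average over nearby eigenphase differences we use the Fejér kernel $K(\omega)=\sum_{|n|\le\mathcal N}K_ne^{in\omega}\ge0$, with $K_n=1-|n|/(\mathcal N+1)$. Its width is of order $1/\mathcal N$. The averaged overlap is

$$\mathcal O(\omega)=\frac{\sum_{a,b}K(\omega-\omega_{ab})\|Q_{ab}\|^2}{\sum_{a,b}K(\omega-\omega_{ab})}
=\frac{D}{N^2}\,\frac{\sum_nK_nR_ne^{in\omega}}{\sum_nK_n|\operatorname{tr}\hat U^n|^2e^{in\omega}} . \tag{23}$$

We compare it with the sum of Lorentzians

$$S(\omega)=\sum_{k\ne0}e^{-\pi|k|^2/N}\,\frac{1-|\Lambda_k|^2}{|1-\Lambda_ke^{i\omega}|^2}=\sum_{n\in\mathbb Z}\bar R_ne^{in\omega} \tag{24}$$

and with its smoothed version $S_{\mathcal N}=\sum_nK_n\bar R_ne^{in\omega}$. Since $\Lambda_k$ decays exponentially in $k$, we have $S_{\mathcal N}=S+O(1/\mathcal N)$ uniformly in $N$. Using $1-g_k\le\pi|k|^2/N$ we also find

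$$S(\omega)=N-1+2\sum_{n\ge1}(\operatorname{tr}P^n-1)\cos n\omega+O(1/N). \tag{25}$$

Up to normalization, (25) is the expression proposed in Ref. [6]. The resonances contribute at order one, so errors must be compared with one rather than with $N$.

Let $\mathbb E$ be the average over the solutions of $G^T\kappa=\kappa$ with probabilities proportional to $A_\kappa$. This average is invariant under $G$. Below, $c,C$ and $N_0$ are positive constants depending only on $\lambda,\mu$ and $\Gamma$.

**Result 3.** *Let $N\ge N_0$.*

*(i) For the $N\times N$ map ($T=1$), any $\varepsilon\in(0,1)$ and $\Gamma^{\mathcal N}\le N^{1-\varepsilon}$,*

$$\sup_\omega|N^3\mathcal O-S_{\mathcal N}|=O(N^{-\varepsilon})\qquad(N\to\infty). \tag{26}$$

*(ii) For every $T$ and every $\mathcal N<T$,*

$$\sup_\omega|N^2D\,\mathbb E\mathcal O-S_{\mathcal N}|\le C\mathcal Ne^{-cN}. \tag{27}$$

*(iii) For every $T$ and every $\mathcal N<T$,*

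$$\mathbb E\sup_\omega|N^2D\,\mathcal O-S_{\mathcal N}|\le C\sqrt{N\mathcal N^3/T}+C\mathcal Ne^{-cN}. \tag{28}$$

We begin with (i). Appendix B shows that for every $\kappa$ and $n\ge0$,

$$|\rho_n(\kappa)-\bar R_n|\le CN\exp(-cN\Gamma^{-n}). \tag{29}$$

So the last numerator in (23) equals $S_{\mathcal N}$ up to an error smaller than any power of $1/N$.

For the denominator we apply (18) with period $n$ and keep only the fixed point of $G$, where $M_\kappa=\hat U^n$. This gives

$$|\operatorname{tr}\hat U^n|^2\le|\det(1-dG^n)|\operatorname{tr}P^n\le C\Gamma^n\qquad(n\ge1).$$

The denominator is thus $N^2[1+O(N^{-1-\varepsilon})]$. Since $S_{\mathcal N}=O(N)$, (26) follows.

For (ii) and (iii), note that $\operatorname{tr}\hat U^n=0$ for $0<|n|<T$, because $\hat U$ shifts the summands. The denominator in (23) is then exactly $D^2$, so that $N^2D\,\mathcal O=\sum_nK_nR_ne^{in\omega}$. Also $R_0=\bar R_0$.

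Put $\delta=\sum_{j\ne0}|\Lambda_{Nj}|$, which is $O(e^{-cN})$. By (17) with $n=0$, the weights $A_\kappa$ add up to $1+O(\delta)$. For $n<T$ the terms $j\ne0$ of (17) add up to at most $\delta$ in modulus. Hence

$$\mathbb Ef_{k,n}=\Lambda_k^n+O(\delta)\qquad(|k|_\infty<N).$$

The remaining modes have total weight $\sum_{|k|_\infty\ge N}g_k=O(e^{-cN})$. It follows that

$$\mathbb ER_n=\mathbb E\rho_n=\bar R_n+O(e^{-cN})\qquad(0\le n<T), \tag{30}$$

and summation over $n$ gives (27). In Appendix C we prove

$$\mathbb E|R_n-\bar R_n|^2\le CNn/T+Ce^{-cN}\qquad(1\le n<T). \tag{31}$$

Taking square roots and summing over $n\le\mathcal N$ gives (28).

Part (i), with $\mathcal N\to\infty$, proves the formula of Ref. [6] for a single deterministic map. Parts (ii) and (iii) remove the logarithmic limit on $\mathcal N$. Take $T=N^a$ with a fixed integer $a\ge2$. The mean overlap is then known to exponential accuracy up to $\mathcal N=T-1$, which corresponds to a resolution of order $N$ level spacings out of $D=N^{a+1}$.

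By (28) and Markov's inequality, the formula also holds for individual Floquet operators when $\mathcal N=o(N^{(a-1)/3})$, outside a vanishing fraction of boundary conditions. For large $a$ this reaches a resolution $D^{-\eta}$ with any $\eta<1/3$. The fraction may be understood by plain counting. Indeed, by (3) for $G$, the weights $A_\kappa$ are all equal up to factors $1+O(Te^{-cN})$.

It was observed in Ref. [6] that quantum uncertainty resembles classical noise. In the present model the two can be told apart. Gaussian noise that multiplies $e_k$ by $g_k$ after every step preserves triangularity and moves the resonances to $g_k\Lambda_k$, so it broadens the Lorentzians. Quantization, according to (24), reduces their weights by $g_k$ and leaves their positions and widths unchanged.

## V. COUPLED MAPS – MANY DEGREES OF FREEDOM

Result 1 does not depend on phase space being two-dimensional. Take $d$ degrees of freedom, two finite families of vectors $v_a,v'_b\in\mathbb Z^d$, and parameters $\lambda_a,\mu_b$ in the unit disc. Define

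$$U=\prod_b\bar u_{\mu_b}(v'_b\cdot\hat p)\prod_au_{\lambda_a}(v_a\cdot\hat x). \tag{32}$$

Suppose that both families span $\mathbb R^d$. The linearized classical map is then $\delta p'=\delta p+H\delta x$, $\delta x'=\delta x+H'\delta p'$, with $H$ and $H'$ positive definite. It raises the nondegenerate form $\delta x\cdot\delta p$ by $\delta x\cdot H\delta x+\delta p'\cdot H'\delta p'$, which is positive definite. By Lewowicz's criterion [22], the existence of such a form makes the classical map Anosov.

The computation leading to (11) shows that the kick along $v_a$ sends $e_{m,l}$ to

$$\sum_r\beta_{v_a\cdot l,\,r}(\lambda_a)\,e_{m+rv_a,\,l}.$$

By (5), a term with $r\ne0$ requires $r\,(v_a\cdot l)>0$, so it raises $m\cdot l$ by at least $|r|$. The same is true of the momentum kicks. As before, the evolution is triangular and only finitely many modes lie between two given ones. We conclude:

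**Result 4.** *Result 1 holds for the propagator (32), for every $h>0$ and for its classical limit, with*

$$\Lambda_{m,l}=\prod_b\mu_b^{[v'_b\cdot m]}\prod_a\lambda_a^{[v_a\cdot l]}. \tag{33}$$

If the $v'_b$ are the unit vectors, $e^{2\pi i\hat x_b}$ has autocorrelation $\mu_b^n$. Any finite set of nonzero points in the unit disc can therefore be placed among the resonances, whatever couplings $v_a$ are chosen.

The proof also covers infinite lattices, provided that all vectors have finite support and each site occurs in finitely many kicks. In that case only finitely many moves of bounded length are available from a given mode, and the finiteness argument is unchanged. For example, a chain with on-site parameters $\lambda,\mu$ and a kick with parameter $\nu$ in each $\hat x_i-\hat x_{i+1}$ has the resonances

$$\prod_i\mu^{[m_i]}\lambda^{[l_i]}\nu^{[l_i-l_{i+1}]} .$$

This gives in closed form a many-body resonance spectrum of the kind that is usually extracted numerically from truncated propagators [23].

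## CONCLUDING REMARKS

We have found chaotic maps with a fully explicit, tunable resonance spectrum that quantization preserves exactly. The reason is that a Blaschke kick shifts Fourier modes in one direction only, both before and after quantization. The same property yields the trace identity (18) and a proof of the Lorentzian law for Husimi overlaps, with the weights (24).

The exact statements rely on the quantization (10), and we do not claim them for other quantizations of the same maps. For the $N\times N$ propagator our control ends at the Ehrenfest scale $\ln N/\ln\Gamma$. Longer times are reached only with boundary conditions of long period. Finally, Result 3 concerns averages over pairs of eigenstates and does not determine the localization of a single one.

## APPENDIX A: CLOSED CHAINS OF MODES

Consider a closed chain of points of $\mathbb Z^2$ with two kinds of links $j\to j'$:

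- A *free* link means $j\preceq j'$.
- A *shifted* link means $Nj+k\preceq Nj'+k$, for some $k$ with $|k|_\infty<N$ that may vary from link to link.

We claim that $j=j'$ on every free link. Note that a free link is also a shifted link with $k=0$.

Suppose first that some member has $j_1j_2>0$. Then $Nj+k$ lies in the same open quadrant as $j$. Moves starting there stay in that quadrant and never decrease the modulus of a coordinate. So the next member $j'$ lies in the same quadrant and has $|j'|_1\ge|j|_1$, with equality only if $j'=j$. Going around the chain shows that all members coincide.

Suppose next that some member has $j_1j_2<0$. A move that ends in an open quadrant with $ml<0$ starts in the same quadrant, at a point whose coordinates are no smaller in modulus. The previous argument therefore applies in the backward direction.

In the remaining case $j_1j_2=0$ for all members. A free link with $j\ne j'$ would strictly raise this product, which is impossible. This proves the claim.

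## APPENDIX B: RETURN PROBABILITY AT SHORT TIMES

Phase-space translations act on observables by $e_k\mapsto e^{i\chi\cdot k}e_k$, and they preserve products and operator norms. Suppose that the translate of $X$ extends holomorphically to $|\operatorname{Im}\chi|_\infty<y$. Let $\|X\|_y$ be the supremum of its operator norm there. This norm is submultiplicative and invariant under taking adjoints. Cauchy's estimate gives

$$|\langle e_k,X\rangle|\le\|X\|_y\,e^{-y|k|_1}. \tag{B1}$$

Von Neumann's inequality [24] states that an operator of norm at most $R$ satisfies $\|b(X)\|\le\max_{|z|\le R}|b(z)|$, for every rational $b$ without poles in that disc. Applying it to each complex translate, we find for small $\epsilon\ge0$ that $\|X\|_y\le e^\epsilon$ implies

$$\|b_\lambda(X)\|_y\le\frac{e^\epsilon-|\lambda|}{1-|\lambda|e^\epsilon}=e^{\gamma_\lambda\epsilon+O(\epsilon^2)} .$$

Choose $\gamma'_\lambda>\gamma_\lambda$ and $\gamma'_\mu>\gamma_\mu$ with $2+\gamma'_\lambda\gamma'_\mu=\Gamma+\Gamma^{-1}$. Put $\epsilon^Z_t=\ln\|Z_t\|_y$ and $\epsilon^W_t=\ln\|W_t\|_y$, both equal to $y$ at $t=0$. As long as they stay below a small constant, (12) gives

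$$\epsilon^W_{t+1}\le\epsilon^W_t+\gamma'_\lambda\epsilon^Z_t,\qquad \epsilon^Z_{t+1}\le\epsilon^Z_t+\gamma'_\mu\epsilon^W_{t+1}.$$

This linear recursion has leading eigenvalue $\Gamma$. Solving (12) backward gives the same recursion with the two steps interchanged. Take $y=c_0\Gamma^{-n/2}$ with $c_0$ small. By induction, both quantities stay below that small constant, and below one, for $|t|\le\lceil n/2\rceil$. Hence $\|\alpha^te_k\|_y\le e^{|k|_1}$ at these times.

Now set $t=\lfloor n/2\rfloor$ and $X=(\alpha^{-t}e_k)^\dagger\,\alpha^{n-t}e_k$. Then $f_{k,n}=E(X)\circ G^t$, $\tau(X)=\Lambda_k^n$ and $\|X\|_y\le e^{2|k|_1}$. Since $E$ keeps only the modes $Nj$, (B1) yields for $yN\ge1$

$$|f_{k,n}-\Lambda_k^n|\le e^{2|k|_1}\sum_{j\ne0}e^{-yN|j|_1}\le Ce^{2|k|_1-yN}.$$

For $|k|_1\le yN/4$ this is at most $Ce^{-yN/2}$. For the other modes we use $|f_{k,n}-\Lambda_k^n|\le2$ together with $g_k\le\sqrt{g_k}\,e^{-\pi y^2N/64}$. Both $\sum_kg_k$ and $\sum_k\sqrt{g_k}$ are $O(N)$, so $|\rho_n-\bar R_n|\le CNe^{-cy^2N}$. This is (29). For $yN<1$ that bound is trivial.

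## APPENDIX C: FLUCTUATIONS BETWEEN BOUNDARY CONDITIONS

Let $1\le n<T$. By (21) and the invariance of $\mathbb E$,

$$\operatorname{Var}R_n=\frac1T\sum_{s=0}^{T-1}\operatorname{Cov}(\rho_n,\rho_n\circ G^s). \tag{C1}$$

First take $n<s<T-n$ and $|k|_\infty,|k'|_\infty<N$. Formula (8) for $G$ gives

$$\sum_{G^T\kappa=\kappa} A_\kappa\,f_{k,n}(\kappa)f_{k',n}(G^s\kappa)=\sum_j\langle c_j,\mathcal W_k\,\alpha^{s-n}\,\mathcal W_{k'}\,\alpha^{T-s-n}c_j\rangle .$$

Expanding the product in matrix elements, we obtain closed chains with two free and two shifted links. By Appendix A the free links are trivial, so the sum equals

$$\sum_{j,j'}\Lambda_{Nj}^{\,T-s-n}\Lambda_{Nj'}^{\,s-n}\langle c_j,\mathcal W_kc_{j'}\rangle\langle c_{j'},\mathcal W_{k'}c_j\rangle .$$

The term $j=j'=0$ is $\Lambda_k^n\Lambda_{k'}^n$. By (16), the other terms add up to at most $2\delta+\delta^2$ in modulus. We multiply by $g_kg_{k'}$, sum over $k,k'\ne0$, and bound the modes with $|k|_\infty\ge N$ or $|k'|_\infty\ge N$ trivially. Together with (30), this shows that the covariance in (C1) is $O(e^{-cN})$ for these $s$.

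At most $2n+1$ values of $s$ remain. For them we use $0\le1+\rho_n\le CN$ and (30):

$$|\operatorname{Cov}(\rho_n,\rho_n\circ G^s)|\le\mathbb E(1+\rho_n)^2\le CN\,\mathbb E(1+\rho_n)\le C'N,$$

because $\bar R_n$ is bounded uniformly in $N$ and $n\ge1$. Inserting both estimates in (C1), and using (30) once more for the mean, we arrive at (31).
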